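\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[A short proof of the Rise-Contact symmetry]{A short proof of the Rise-Contact symmetry on $m$-Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Int}{\mathcal{I}}
\newcommand{\CP}{\mathcal{C}}
\newcommand{\RP}{\mathcal{R}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\size}{size}

\begin{document}

\begin{abstract}
We give a short proof that the rises and the contacts of $m$-Tamari intervals are symmetrically distributed, jointly with the length of the longest chain. This was conjectured by Pr\'eville-Ratelle and proved by Pons. We deduce it, for all $m$ at once, from the functional equation of the intervals and the fact that two operators commute.
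\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice \cite{Tam, HT} orders the Dyck paths of a given size through an operation called rotation. Bergeron and Pr\'eville-Ratelle \cite{BPR} extended it to $m$-ballot paths in their work on trivariate diagonal harmonics. The resulting $m$-Tamari lattice of size $n$ has
\begin{equation}
\frac{m+1}{n(mn+1)} \binom{(m+1)^2 n + m}{n-1}
\end{equation}
intervals. This is due to Chapoton \cite{Cha} for $m=1$, and to Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle \cite{BMFPR} in general.

The proof in \cite{BMFPR} solves a functional equation which records the number of \emph{contacts} of the lower path and the initial \emph{rise} of the upper path. The solution turns out to be symmetric in these two statistics. Chapoton, Ch\^atel, and Pons \cite{CCP} explained this bijectively for $m=1$. Pr\'eville-Ratelle \cite[Conjecture 17]{PR} predicted a finer symmetry, which exchanges all the rises with the contacts at all levels and keeps the \emph{distance}, that is, the length of the longest chain of the interval.

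The conjecture was proved by Pons \cite{Pons}. She encodes intervals as interval-posets and as grafting trees, interprets the distance as a number of inversions, and settles the case $m=1$ by conjugating one involution by another. She then reaches the general case through $m$-binary trees and an expansion of their labels. She also reports that, according to Pr\'eville-Ratelle, the case $m=1$ can be obtained with generating functions. Recently, Burcroff, Lee, and Mou \cite{BLM} recovered the two-variable symmetry of \cite{BMFPR} by reflecting certain plane trees, but their reflection does not preserve the distance. To our knowledge, the proof of Pons has remained the only one of the full statement.

In this paper, we show that the full symmetry follows from the functional equation without solving it. With all the statistics included, the equation has the form
\begin{equation*}
G = 1 + txy\, U^m G,
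\end{equation*}
where the operator $U$ acts on the contact variable $x$. There is a similar operator $V$ acting on the rise variable $y$. The two commute, and this gives
\begin{equation*}
UG - VG = qtxy\, U^m (UG - VG).
\end{equation*}
Therefore $UG = VG$. We can then replace $U$ by $V$ in the equation, which is the symmetry.

Section~\ref{sec:intervals} defines the paths and their order. In Section~\ref{sec:statistics}, we state the main result, Theorem~\ref{thm:main}, and prove two lemmas on the distance. Section~\ref{sec:symmetry} derives the functional equation and completes the proof. Section~\ref{sec:involution} is a complement: it turns the same computation into an explicit involution. No result from the literature is used in the proofs.

\begin{Remark}
The decomposition of intervals in Section~\ref{sec:grafting} is not new. Up to presentation, it is the one of \cite[Section 2.3]{BMFPR}, which extends \cite{Cha}; see also \cite{BMCPR}. A $q$-analogue of the equation recording the distance is indicated in \cite[Section 4]{BMFPR}. For $m=1$, the effect of grafting on all the statistics is described in \cite[Section 4.1]{Pons}. We derive what we need directly from the definition of the rotation. The new ingredient is Proposition~\ref{prop:key}.
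\end{Remark}

\section{$m$-Tamari intervals}
\label{sec:intervals}

\subsection{Paths}

We fix $m \geq 1$ and consider words on two steps: $N$, which increases the height by $m$, and $E$, which decreases it by $1$.

\begin{Definition}
Let $k \geq 0$. A \emph{$k$-path} is a word which, when started at height $k$, stays at non-negative height and ends at height $0$. Its \emph{size} is its number of $N$ steps. Its \emph{contacts} are its points of height $0$. A non-empty $0$-path is \emph{primitive} if its only contacts are its two end points.
\end{Definition}

The $0$-paths are the $m$-ballot paths: read $N$ and $E$ as north and east steps, and give height $mb-a$ to the point $(a,b)$. When we compare paths, we identify a point with the number of steps before it.

By singling out the step which leads to the first contact, we write every $(k+1)$-path in a unique way as
\begin{equation}
\label{eq:factorization}
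P' E P'', \qquad \text{with $P'$ a $k$-path and $P''$ a $0$-path.}
\end{equation}

\subsection{The $m$-Tamari lattice}

\begin{Definition}
A \emph{rotation} of a $k$-path replaces a factor $ES$, where $S$ is a primitive $0$-path, by $SE$. We write $P \leq Q$ if some sequence of rotations leads from $P$ to $Q$. The pair $[P,Q]$ is then an \emph{interval}, and its size is the common size of $P$ and $Q$. We denote by $\Int_k$ the set of intervals of $k$-paths.
\end{Definition}

This is a partial order, as a rotation increases the word lexicographically (with $E<N$). On the $0$-paths of size $n$, it is by definition the $m$-Tamari lattice. So $\Int_0$ is the set of all $m$-Tamari intervals. It contains one interval of size $0$, written $\emptyset$. For example, the lattice for $m=n=2$ is the chain
\begin{equation}
\label{eq:example}
NEENEE < NENEEE < NNEEEE.
\end{equation}

\begin{Remark}
\label{rem:contacts}
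The factor $ES$ starts with an $E$ step, hence at a positive height. So, after the rotation, no interior point of the factor $SE$ is a contact. All other points keep their heights. In particular, \emph{a rotation never creates a contact}.
\end{Remark}

\section{Statistics}
\label{sec:statistics}

\subsection{Statement of the main result}

\begin{Definition}
Let $P$ be a $k$-path and $e$ one of its $E$ steps.
\begin{itemize}
\item $c(P)$ is the number of non-final contacts of $P$.
\item $r(P)$ is the number of consecutive $N$ steps at the start of $P$.
\item $c_e(P) := c(W_e)$, where $W_e$ is the longest factor of $P$ which ends just before $e$ and is a $0$-path (possibly empty).
\item $r_e(P)$ is the number of consecutive $N$ steps just after $e$.
\end{itemize}
\end{Definition}

For example, take $m=2$ and $P = NENEEE$. Then $c(P)=r(P)=1$. From left to right, the values of $c_e$ are $0,0,0,1$ and those of $r_e$ are $1,0,0,0$. Note that $W_e$ stays weakly above the starting point of $e$, so it never meets a contact of $P$.

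\begin{Definition}
Let $X = (x_0,x_1,\dots)$ and $Y=(y_0,y_1,\dots)$ be commutative alphabets and let $I = [P,Q] \in \Int_k$. We set $c(I) := c(P)$, $r(I) := r(Q)$, and
\begin{equation*}
\CP^*(I) := \prod_{e \in P} x_{c_e(P)}, \qquad \RP^*(I) := \prod_{e \in Q} y_{r_e(Q)},
\end{equation*}
where the products run over the $E$ steps. For $I \in \Int_0$, the \emph{contact monomial} and the \emph{rise monomial} are
\begin{equation}
\label{eq:monomials}
\CP(I,X) := \frac{x_{c(I)}}{x_0}\, \CP^*(I), \qquad \RP(I,Y) := \frac{y_{r(I)}}{y_0}\, \RP^*(I).
\end{equation}
The \emph{distance} $d(I) = d(P,Q)$ is the maximal length of a chain from $P$ to $Q$, that is, the maximal number of rotations in a sequence leading from $P$ to $Q$.
\end{Definition}

\begin{Remark}
These are the monomials of \cite[Definitions 5.1 and 5.3]{Pons}. There, the contact values are indexed by pairs $(i,j)$ with $1 \leq i \leq n$ and $1 \leq j \leq m$. If the $i^{th}$ $N$ step starts at height $h$, the value attached to $(i,j)$ is $c_e$, where $e$ is the first later step from height $h+j$ to height $h+j-1$. The map $(i,j) \mapsto e$ is a bijection onto the $E$ steps: it is the matching of parentheses in which $N$ opens $m$ of them and $E$ closes one. The value attached to $(n,m)$ and the rise of the last $E$ step are always $0$ and are left out in \cite{Pons}. This accounts for the divisions by $x_0$ and $y_0$.
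\end{Remark}

The following statement is \cite[Theorem 5.5]{Pons}. Its case $m=1$ is \cite[Theorem 3.4]{Pons}.

\begin{Theorem}[the rise-contact symmetry]
\label{thm:main}
For every $m \geq 1$, the generating function of $m$-Tamari intervals
\begin{equation*}
\Phi_m(t;x,y,X,Y,q) = \sum_{I \in \Int_0} t^{\size(I)} x^{c(I)} y^{r(I)} \CP(I,X) \RP(I,Y)\, q^{d(I)}
\end{equation*}
satisfies
\begin{equation}
\Phi_m(t;x,y,X,Y,q) = \Phi_m(t;y,x,Y,X,q).
\end{equation}
\end{Theorem}

\subsection{Distance and contacts}

All we need to know about the order is contained in two lemmas.

\begin{Lemma}
\label{lem:cut}
Let $Q_1$ be a $k$-path and $Q_2$ a $0$-path. Then $P \leq Q_1Q_2$ if and only if $P = P_1P_2$ with $P_1 \leq Q_1$ and $P_2 \leq Q_2$. In this case,
\begin{equation*}
d(P,Q_1Q_2) = d(P_1,Q_1) + d(P_2,Q_2).
\end{equation*}
\end{Lemma}

\begin{proof}
Consider a sequence of rotations ending at $Q_1Q_2$. By Remark~\ref{rem:contacts}, the point between $Q_1$ and $Q_2$ is a contact of every path of the sequence, and it is never interior to a rotated factor. So the sequence is a shuffle of a sequence ending at $Q_1$ and a sequence ending at $Q_2$. Conversely, any such shuffle is a sequence of rotations ending at $Q_1Q_2$.
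\end{proof}

\begin{Lemma}
\label{lem:slide}
Let $P'$ and $Q$ be $k$-paths and $P''$ a $0$-path. Then $P'EP'' \leq QE$ if and only if $P'P'' \leq Q$. In this case,
\begin{equation*}
d(P'EP'',QE) = d(P'P'',Q) + c(P'').
\end{equation*}
\end{Lemma}

\begin{proof}
We follow the factorization \eqref{eq:factorization} along a sequence of rotations. There are two kinds of rotations.
\begin{itemize}
\item The rotated factor starts with the displayed $E$. Then the first primitive factor of $P''$ moves to the end of $P'$. The word $P'P''$ is unchanged and $c(P'')$ decreases by one.
\item The rotated factor $ES$ starts in $P'$ or in $P''$. Then it lies entirely in that piece: if it starts in $P'$, then $S$ runs at positive height and cannot contain the displayed $E$. So the word $P'P''$ undergoes a rotation, and $c(P'')$ does not increase by Remark~\ref{rem:contacts}.
\end{itemize}
A sequence from $P'EP''$ to $QE$ thus has at most $c(P'')$ rotations of the first kind, and its other rotations lead from $P'P''$ to $Q$. Conversely, $c(P'')$ rotations of the first kind lead from $P'EP''$ to $P'P''E$, and we can continue with any sequence from $P'P''$ to $Q$.
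\end{proof}

\section{Symmetry}
\label{sec:symmetry}

\subsection{Grafting of intervals}
\label{sec:grafting}

We give each interval $I \in \Int_k$ the \emph{weight}
\begin{equation*}
w(I) := t^{\size(I)} x^{c(I)} y^{r(I)} \CP^*(I) \RP^*(I)\, q^{d(I)}.
\end{equation*}

\begin{Definition}
Let $I = [P_1,Q_1] \in \Int_k$, $J = [P_2,Q_2] \in \Int_0$, and $0 \leq j \leq c(I)$. Write $P_1 = P'P''$ by cutting $P_1$ at its $(j+1)^{th}$ contact. The \emph{grafting} of $J$ on $I$ with parameter $j$ is
\begin{equation*}
u_{j,J}(I) := [\,P'EP''P_2,\ Q_1EQ_2\,].
\end{equation*}
For $I = [P,Q] \in \Int_m$, we also set $NI := [NP,NQ]$.
\end{Definition}

\begin{Proposition}
\label{prop:decomposition}
The map $(I,j,J) \mapsto u_{j,J}(I)$ is a bijection from these triples onto $\Int_{k+1}$, and
\begin{equation}
\label{eq:weight-u}
w(u_{j,J}(I)) = w(I)\, w(J)\; q^{c(I)-j}\; \frac{x_j}{x^j}\; \frac{y_{r(J)}}{y^{r(J)}}.
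\end{equation}
The map $I \mapsto NI$ is a bijection from $\Int_m$ onto $\Int_0 \setminus \{\emptyset\}$, and $w(NI) = txy\, w(I)$.
\end{Proposition}

For example, with $m=2$, $I = [NEENEE, NENEEE]$, and $J = [NEE,NEE]$, we get
\begin{equation*}
u_{1,J}(I) = [\,NEE\,\mathbf{E}\,NEE\,NEE,\ NENEEE\,\mathbf{E}\,NEE\,].
\end{equation*}
Its distance is $d(I)+d(J)+c(I)-1 = 2$.

\begin{proof}
Let $Q$ be a $(k+1)$-path, written $Q_1EQ_2$ as in \eqref{eq:factorization}. Apply Lemma~\ref{lem:cut} to $Q_1E$ and $Q_2$, and then Lemma~\ref{lem:slide} to $Q_1E$. We find that the paths $P \leq Q$ are exactly the words $P'EP''P_2$ where $P'$ is a $k$-path, $P''$ is a $0$-path, $P_1 := P'P'' \leq Q_1$, and $P_2 \leq Q_2$. Each of them has a unique such expression. For a given $P_1$, choosing $(P',P'')$ amounts to choosing one of its $c(P_1)+1$ contacts. This proves the first bijection.

We have $c(P')=j$ and $c(P'') = c(I)-j$. Formula \eqref{eq:weight-u} collects the following facts.
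\begin{itemize}
\item The sizes add up and, by the two lemmas, $d(P,Q) = d(I)+d(J)+c(I)-j$.
\item We have $c(P) = c(I)-j+c(J)$ and $r(Q) = r(I)$.
\item The new $E$ step has $c_e = c(P') = j$ in $P$, and $r_e = r(J)$ in $Q$.
\item The other $E$ steps keep their values. For $r_e$, this is because $Q_1$ is followed by an $E$. For $c_e$, this is because $P'$ remains a prefix, while $P''$ and $P_2$ start at contacts both before and after the grafting.
\end{itemize}

Finally, the non-empty $0$-paths are the words $NP$ with $P$ an $m$-path. The initial $N$ takes part in no rotation and belongs to no factor $W_e$. It adds one to the size, to $c$, and to $r$, and changes nothing else.
\end{proof}

\subsection{The functional equation}

We work in the ring of power series in $t$ with coefficients in $\mathbb{Z}[x,y,X,Y,q]$. Let
\begin{equation*}
G_k := \sum_{I \in \Int_k} w(I), \qquad G := G_0.
\end{equation*}

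\begin{Definition}
The operators $A$ and $B$ are given by
\begin{equation*}
A(x^a) := \sum_{j=0}^{a} x_j\,(qx)^{a-j}, \qquad B(y^a) := \sum_{j=0}^{a} y_j\,(qy)^{a-j},
\end{equation*}
and extended by linearity: $A$ treats all variables other than $x$ as constants, and $B$ all variables other than $y$. We set
\begin{equation*}
F := (BG)|_{y=0}, \qquad \tF := (AG)|_{x=0},
\end{equation*}
and we define two more operators by $UH := F \cdot AH$ and $VH := \tF \cdot BH$.
\end{Definition}

\begin{Proposition}
\label{prop:equation}
The series $G$ is the only solution of
\begin{equation}
\label{eq:functional}
G = 1 + txy\, U^m G, \qquad \text{where } U = (BG)|_{y=0} \cdot A.
\end{equation}
\end{Proposition}

When $q$ and all the $x_j$ and $y_j$ are set to $1$, this is the equation of \cite[Proposition 8]{BMFPR} for the series $xG$. As an example, for $m=2$ and $x_0=y_0=1$, it gives
\begin{equation*}
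G = 1 + txy + t^2xy\left(x_1y_1 + (1+q)(xy_1+yx_1) + q^2xy\right) + \cdots,
\end{equation*}
where the coefficient of $t^2$ lists the six intervals of \eqref{eq:example}.

\begin{proof}
As $B(y^a)|_{y=0} = y_a$, we have $F = \sum_{J \in \Int_0} w(J)\, y_{r(J)}/y^{r(J)}$. Summing \eqref{eq:weight-u} over $I$, $j$, and $J$ thus gives $G_{k+1} = F \cdot AG_k = UG_k$. The second part of Proposition~\ref{prop:decomposition} gives $G = 1 + txy\,G_m$, and \eqref{eq:functional} follows. The solution is unique because the equation expresses the coefficient of $t^n$ in $G$ in terms of the previous ones.
\end{proof}

\subsection{Two commuting operators}

The series $\tF$ does not contain $x$, so multiplication by $\tF$ commutes with $A$. Likewise, multiplication by $F$ commutes with $B$. As $A$ and $B$ act on different variables, we obtain
\begin{equation}
\label{eq:commute}
UV = F \tF\, AB = VU.
\end{equation}

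\begin{Proposition}
\label{prop:key}
We have $UG = VG$.
\end{Proposition}

\begin{proof}
Write $G = 1 + txyH$ with $H = U^mG$. Since $A(1) = x_0$ and $A(x^{a+1}) = qx\,A(x^a) + x_{a+1}$, the series $AG - qtxy\,AH$ does not depend on $x$. Setting $x=0$ shows that it equals $\tF$. The same argument applies to $B$ and $y$, so
\begin{equation*}
AG = \tF + qtxy\,AH, \qquad BG = F + qtxy\,BH.
\end{equation*}
Multiply the first identity by $F$, the second by $\tF$, and subtract. Using \eqref{eq:commute}, we get
\begin{equation*}
(U-V)G = qtxy\,(U-V)U^mG = qtxy\,U^m(U-V)G.
\end{equation*}
Hence $(U-V)G$ is divisible by every power of $t$, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:commute} and Proposition~\ref{prop:key}, we have $U^mG = V^mG$. Therefore
\begin{equation}
\label{eq:mirror}
G = 1 + txy\,V^mG, \qquad \text{where } V = (AG)|_{x=0} \cdot B.
\end{equation}
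Let $\sigma$ be the substitution which exchanges $x$ with $y$ and each $x_j$ with $y_j$. It satisfies $\sigma A = B\sigma$ and $\sigma B = A\sigma$. Applying it to \eqref{eq:mirror} shows that $\sigma G$ is a solution of \eqref{eq:functional}, so $\sigma G = G$ by uniqueness. By \eqref{eq:monomials}, we obtain $\Phi_m$ from $G$ by multiplying the coefficient of each $x^ay^b$ by $x_ay_b/(x_0y_0)$. This operation commutes with $\sigma$, so $\sigma\Phi_m = \Phi_m$.
\end{proof}

\section{The bijective version}
\label{sec:involution}

The proof of the main result is complete. As Pons also gives an explicit involution \cite[Theorem 5.18]{Pons}, we show that our argument provides one. The operator $U$ counts the graftings $u_{j,J}$. We construct graftings $v_{j,J}$ counted by $V$, and then exchange the two. Matching two recursive decompositions in this way is the method used in \cite{CCP} for $m=1$. All inductions below are on the number of steps of the paths.

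\subsection{A second grafting}

Define $N' : \Int_{m+1} \to \Int_1$ by
\begin{equation*}
N'(u_{j,J}(L)) := u_{j,J}(NL) \qquad \text{for } L \in \Int_m.
\end{equation*}
By Proposition~\ref{prop:decomposition}, this map is well defined and multiplies weights by $qtxy$.

\begin{Definition}
\label{def:v}
Let $I \in \Int_k$, $J \in \Int_0$, and $0 \leq j \leq r(I)$. We define $v_{j,J}(I) \in \Int_{k+1}$ recursively.
\begin{itemize}
\item[(a)] If $k>0$, write $I = u_{i,K}(L)$ and set $v_{j,J}(I) := u_{i,K}(v_{j,J}(L))$.
\item[(b)] If $k=0$ and $j<r(I)$, write $I = NL$ and set $v_{j,J}(I) := N'(v_{j,J}(L))$.
\item[(c)] If $k=0$ and $j=r(I)$, set $v_{j,J}(I) := u_{c(J),I}(J)$.
\end{itemize}
\end{Definition}

Rule (a) reflects $VU=UV$. Rules (b) and (c) reflect the two terms of $VG = qtxy\,VG_m + F\tF$.

\begin{Lemma}
The interval $v_{j,J}(I)$ is well defined, and
\begin{equation}
\label{eq:weight-v}
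w(v_{j,J}(I)) = w(I)\, w(J)\; q^{r(I)-j}\; \frac{y_j}{y^j}\; \frac{x_{c(J)}}{x^{c(J)}}.
\end{equation}
In particular, $c(v_{j,J}(I)) = c(I)$.
\end{Lemma}

\begin{proof}
We use induction on $I$. In case (a), we have $r(L)=r(I)$, so $v_{j,J}(L)$ is defined and has the same value of $c$ as $L$. Hence $u_{i,K}$ applies to both intervals, and by \eqref{eq:weight-u} it multiplies their weights by the same factor. In case (b), we have $j \leq r(L) = r(I)-1$, and the factor $qtxy$ turns $w(L)q^{r(L)}$ into $w(I)q^{r(I)}$. In case (c), formula \eqref{eq:weight-v} is an instance of \eqref{eq:weight-u}.
\end{proof}

\subsection{The involution}

\begin{Theorem}
\label{thm:involution}
The rules
\begin{equation*}
\beta(\emptyset) = \emptyset, \qquad \beta(NL) = N\beta(L), \qquad \beta(u_{j,J}(I)) = v_{j,\beta(J)}(\beta(I))
\end{equation*}
define a size-preserving involution on each $\Int_k$. For every $m$-Tamari interval $I$,
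\begin{equation*}
r(I) = c(\beta(I)), \qquad \RP(I,X) = \CP(\beta(I),X), \qquad d(I) = d(\beta(I)).
\end{equation*}
\end{Theorem}

For example, $\beta$ exchanges the two intervals of distance $1$ in \eqref{eq:example}.

\begin{proof}
Formulas \eqref{eq:weight-u} and \eqref{eq:weight-v} are mirror images of each other. So, by induction, $\beta$ is well defined, sends $\Int_k$ to itself, and satisfies $w(\beta(I)) = \sigma w(I)$; the last rule makes sense because $j \leq c(I) = r(\beta(I))$. This gives all the claims on statistics.

It remains to prove that $\beta$ is an involution. Write $\bar I$ for $\beta(I)$. First, $\beta$ commutes with $N'$. Indeed, for $L \in \Int_m$ and $j \leq c(L) = r(\bar L)$, rule (b) gives
\begin{equation*}
\beta(N'u_{j,J}(L)) = v_{j,\bar J}(N\bar L) = N' v_{j,\bar J}(\bar L) = N'\beta(u_{j,J}(L)).
\end{equation*}
Next, we show by induction on $I$ that $\beta(v_{j,J}(I)) = u_{j,\bar J}(\bar I)$. In the three cases of Definition~\ref{def:v}, the left-hand side is
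\begin{align*}
\text{(a)}\quad & \beta(u_{i,K}\,v_{j,J}(L)) = v_{i,\bar K}\,u_{j,\bar J}(\bar L) = u_{j,\bar J}\,v_{i,\bar K}(\bar L), \\
\text{(b)}\quad & \beta(N'v_{j,J}(L)) = N'u_{j,\bar J}(\bar L) = u_{j,\bar J}(N\bar L), \\
\text{(c)}\quad & \beta(u_{c(J),I}(J)) = v_{r(\bar J),\bar I}(\bar J) = u_{c(\bar I),\bar J}(\bar I).
\end{align*}
Each result is $u_{j,\bar J}(\bar I)$, using $c(\bar I) = r(I) = j$ in case (c). We conclude that $\beta^2(u_{j,J}(I)) = u_{j,\beta^2(J)}(\beta^2(I))$. As $\beta^2(NL) = N\beta^2(L)$ and $\beta^2(\emptyset)=\emptyset$, the map $\beta^2$ is the identity by induction.
\end{proof}

\begin{Remark}
For $m=1$ and intervals reduced to a single path, the rules become $\beta(NP_1EP_2) = N\beta(P_2)E\beta(P_1)$, which is Deutsch's involution on Dyck paths \cite{Deu}. We do not claim that $\beta$ differs, as a map, from the involution of Pons.
\end{Remark}

\begin{thebibliography}{BMCPR13}

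\bibitem[BLM26]{BLM}
A.~Burcroff, K.~Lee, and L.~Mou.
\newblock Bijecting $m$-Tamari intervals, trees, and tight gradings.
\newblock arXiv:2611.10154, 2026.

\bibitem[BMCPR13]{BMCPR}
M.~Bousquet-M\'elou, G.~Chapuy, and L.-F. Pr\'eville-Ratelle.
\newblock The representation of the symmetric group on $m$-Tamari intervals.
\newblock {\em Adv. Math.}, 247:309--342, 2013.

\bibitem[BMFPR11]{BMFPR}
M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F. Pr\'eville-Ratelle.
\newblock The number of intervals in the $m$-Tamari lattices.
\newblock {\em Electron. J. Combin.}, 18(2):Paper 31, 2011.

\bibitem[BPR12]{BPR}
F.~Bergeron and L.-F. Pr\'eville-Ratelle.
\newblock Higher trivariate diagonal harmonics via generalized Tamari posets.
\newblock {\em J. Comb.}, 3(3):317--341, 2012.

\bibitem[CCP14]{CCP}
F.~Chapoton, G.~Ch\^atel, and V.~Pons.
\newblock Two bijections on Tamari intervals.
\newblock {\em DMTCS Proceedings}, vol. AT (FPSAC 2014), 2014. arXiv:1311.4382.

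\bibitem[Cha07]{Cha}
F.~Chapoton.
\newblock Sur le nombre d'intervalles dans les treillis de Tamari.
\newblock {\em S\'em. Lothar. Combin.}, 55:Art. B55f, 2005/07.

\bibitem[Deu99]{Deu}
E.~Deutsch.
\newblock An involution on Dyck paths and its consequences.
\newblock {\em Discrete Math.}, 204:163--166, 1999.

\bibitem[HT72]{HT}
S.~Huang and D.~Tamari.
\newblock Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law.
\newblock {\em J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem[Pon19]{Pons}
V.~Pons.
\newblock The Rise-Contact involution on Tamari intervals.
\newblock {\em Electron. J. Combin.}, 26(2):P2.32, 2019.
\newblock Statement numbers refer to arXiv:1802.08335.

\bibitem[PR12]{PR}
L.-F. Pr\'eville-Ratelle.
\newblock {\em Combinatoire des espaces coinvariants trivari\'es du groupe sym\'etrique}.
\newblock PhD thesis, Universit\'e du Qu\'ebec \`a Montr\'eal, 2012.

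\bibitem[Tam62]{Tam}
D.~Tamari.
\newblock The algebra of bracketings and their enumeration.
\newblock {\em Nieuw Arch. Wisk. (3)}, 10:131--146, 1962.

\end{thebibliography}

\end{document}
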